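# Unique Factorization for Products of Curves

Claude

*Autonomous unpublished manuscript*

**Abstract** We show that a continuum with a dense arc component has at most one decomposition as a finite product of one-dimensional continua. No local connectedness is assumed, so the result covers all arcwise connected curves, as well as solenoids, Knaster continua and minimal one-dimensional tiling spaces. We also determine which of these products are factorwise rigid.

**AMS Classification** Primary: 54B10, 54F15. Secondary: 54F50, 37B45

**Keywords** curve, Cartesian product, factorwise rigidity, matchbox manifold

## 1 Introduction

A *curve* is a one-dimensional compact connected metric space. This paper concerns the question whether a finite product of curves determines its factors. Borsuk [5] proved in 1938 that it does for graphs. The later general results known to us all assume local connectedness (see Section 6). We prove the following.

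**Theorem 1.1** *Let $P$ be a continuum with a dense arc component. If $P$ is homeomorphic to two products of curves $X_1\times\dots\times X_n$ and $Y_1\times\dots\times Y_m$, then $m=n$ and, after renumbering, $X_i$ is homeomorphic to $Y_i$ for every $i$.*

The hypothesis says precisely that each factor has a dense arc component. So the question is settled for all arcwise connected continua, and curves with a dense arc component satisfy cancellation and uniqueness of roots. The theorem also applies to suspensions of Cantor set homeomorphisms with a dense orbit.

Homeomorphisms of products need not respect the factors, and most of the work lies in finding where they can fail to. Call a point of a curve a *matchbox point* if it has an open neighbourhood homeomorphic to an open subset of $C\times[0,1]$, with $C$ compact and zero-dimensional. A product is *factorwise rigid* if each self-homeomorphism is a product of homeomorphisms followed by a permutation of coordinates.

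**Theorem 1.2** *A finite product of at least two curves with dense arc components is factorwise rigid if and only if no factor has a matchbox point.*

We do not settle the question for arbitrary curves. Our proofs move along paths, and they say nothing about products with a factor such as the pseudo-arc.

We use standard continuum theory [15] and the following facts from dimension theory [10].

- In a compactum of dimension at most $k$, maps from closed subsets to $S^k$ extend.
- A curve is an inverse limit of connected finite graphs, and its disjoint closed subsets can be separated by closed zero-dimensional sets.
- A product of $k$ curves has dimension $k$. In particular $m=n$ above.

## 2 Canonical Hyperplanes

From now on $P=X_1\times\dots\times X_n=Y_1\times\dots\times Y_n$, where $n\ge2$ and all factors have dense arc components. The coordinates are $\xi_i\colon P\to X_i$ and $\eta_j\colon P\to Y_j$. Their fibres are the *$X$–hyperplanes* and *$Y$–hyperplanes*. When $i$ and $j$ are understood we write
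$$P=X\times Z=Y\times W,\qquad X=X_i,\quad Y=Y_j,\quad \xi=\xi_i,\quad\eta=\eta_j .$$
We fix dense arc components $Z_0\subset Z$ and $W_0\subset W$. Every statement below also holds with the two decompositions exchanged.

**Definition 2.1** A point $x\in X$ is *canonical* if $x\times Z$ is a $Y$–hyperplane. The non-canonical points form an open set, denoted $\Omega(X)$.

Two $X$–hyperplanes are equal if one contains the other. Hence:

$(\ast)$ If $x\in\Omega(X)$ and $x\times Z\subset y\times W$, then $y\times W$ lies in no $X$–hyperplane.

In any continuum, let $\rho(a,b)$ be the least diameter of a subcontinuum containing $a$ and $b$. This is a metric, its closed balls $B_\epsilon(a)$ are continua, and maps between continua are uniformly continuous for it. We give products the maximum metric, so that $\rho$–balls in products are products of $\rho$–balls. The original metric is written $d$.

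**Lemma 2.2** *Let $A$ be a continuum, let $a,a'\in A$, and let $f$ map $A\times[0,1]$ to a curve with $f(A\times0)\cap f(A\times1)=\emptyset$. Then $f$ is constant on some continuum that meets both $a\times[0,1]$ and $a'\times[0,1]$.*

**Proof** Let $S$ be the preimage of a closed zero-dimensional set separating $f(A\times0)$ from $f(A\times1)$. Then $f$ is constant on each component of $S$. If no component meets both segments, then $S$ misses some closed set separating the segments. The two disjoint separators give a map $g\colon A\times[0,1]\to\mathbb R^2-0$. Its first coordinate is negative on $a\times[0,1]$ and positive on $a'\times[0,1]$, and its second is negative on $A\times0$ and positive on $A\times1$.

By homotopy lifting, $\arg g$ has a continuous branch with values in $(-\pi,0)$ on $A\times0$. It is less than $-\pi$ at $(a,1)$ and positive at $(a',1)$. But it avoids the multiples of $\pi$ on the connected set $A\times1$, a contradiction. $\square$

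**Lemma 2.3** *For every $\epsilon>0$ there is $\delta>0$ with the following property. Suppose that $a,a'\in X$ satisfy $d(a,a')<\delta$, and that for each $j$ there is $z_j\in Z$ with $\rho(\eta_j(a,z_j),\eta_j(a',z_j))<\delta$. Then $\rho(a,a')<\epsilon$.*

**Proof** Define $g_k\colon Z\to X$ by
$$g_k(z)=\xi\bigl(\eta_1(a,z),\dots,\eta_k(a,z),\eta_{k+1}(a',z),\dots,\eta_n(a',z)\bigr).$$
Then $g_0\equiv a'$ and $g_n\equiv a$. For small $\delta$ each $g_k$ is uniformly close to the constant $a$, so $g_k(Z)$ is a small continuum. Moreover $g_{k-1}(z_k)$ and $g_k(z_k)$ are $\rho$–close. The triangle inequality finishes the proof. $\square$

Our first canonical points come from branching. By a *tree* we mean a metric space in which any two points are joined by exactly one arc, and nearby points by a small arc. The components of $T-t$ are the *directions* at $t$, and $t$ is a *branch point* if there are at least three. Two arcs leaving $t$ in the same direction share an initial segment.

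Let $T(X,x)$ be the set of homotopy classes, rel endpoints, of paths starting at $x$. The distance between $[\alpha]$ and $[\beta]$ is the infimum of the diameters of paths homotopic to $\alpha^{-1}\beta$. If $X$ is a curve then $T(X,x)$ is a tree [7, 11]. The construction commutes with products, and its topology does not depend on the metric of $X$. Call $x$ a *ramification point* if the constant path is a branch point of $T(X,x)$. The vertex of a simple triod is a ramification point, since the triod lifts.

**Proposition 2.4** *Ramification points are canonical.*

**Proof** Let $x\in X_1$ be a ramification point. Taking paths from a point of $x\times Z_0$ gives two decompositions of one space into trees,
$$Q=T_1\times\dots\times T_n=S_1\times\dots\times S_n .$$
Each $T_i$ is nondegenerate and the base point $t_1\in T_1$ is a branch point. We show that some coordinate $Q\to S_j$ is constant on $t_1\times T_2\times\dots\times T_n$, with value a branch point. Since $Z_0$ is dense, this gives $x\times Z\subset y\times W$ for a ramification point $y$. The same argument then puts $y\times W$ in an $X$–hyperplane, so $x$ is canonical by $(\ast)$.

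We use singular homology mod 2. Note that finitely many singular simplices of $Q$ lie in a product of $n$ dendrites. An embedded $n$–cell $E\subset Q$ defines a class $[E]_q\in H_n(Q,Q-q)$ for each $q\notin\partial E$.

This class is non-zero exactly when $q\in E$. Indeed, suppose $q\in E$ and $\partial E$ bounds a chain with carrier $K\not\ni q$. Collapsing everything outside a small disk about $q$ gives a map $E\cup K\to S^n$ which is non-zero on $H_n$. But this map extends over a product of $n$ dendrites, which is contractible.

Let $p=(t_1,\dots,t_n)$, where each $t_i$ is a cut point. Then $p$ is interior to an $n$–cell, so by the Künneth formula its coordinates $s_j\in S_j$ are also cut points. A *face* at $p$ is the germ of a product $A_1\times\dots\times A_n$ of the following kind.

- If $t_i$ has two directions, $A_i$ is an arc with $t_i$ in its interior.
- If $t_i$ is a branch point, $A_i$ is either $\{t_i\}$ or an arc from $t_i$ with $t_i$ removed.

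The germ of an $n$–cell $E$ with interior point $p$ is a finite union of faces. To see this, use the Künneth formula to write $[E]_p$ as a finite sum of classes of cubes, that is, products of arcs. Shrink the cubes so that their $i$–th factors form a finite star centred at $t_i$. The same formula holds for $[E]_q$ when $q$ is near $p$. It vanishes off the product of the stars, and on that product its vanishing depends only on the face containing $q$.

Conversely, each face is obtained from germs of cubes by intersections and differences. Distinct faces are disjoint. Thus the faces are the minimal non-empty members of the ring of germs generated by the $n$–cells with interior point $p$. In particular, both decompositions of $Q$ give the same faces.

Order the faces by inclusion of closures. There is a least one. Those immediately above it correspond to pairs consisting of a branch point $t_i$ and a direction there. Two of these have a common upper bound exactly when their indices $i$ differ. A face has first coordinate $t_1$ exactly when it lies above none of index $1$. The same description holds for the $S_j$. So there is $j=j(p)$ such that $s_j$ is a branch point, and a face has $T_1$–coordinate $t_1$ exactly when it has $S_j$–coordinate $s_j$.

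Consider an open cube $t_1\times J_2\times\dots\times J_n$, with the $J_i$ open arcs. Near each of its points $p$, the $S_{j(p)}$–coordinate is constant on it. By dimension, no two of these coordinates are constant on the same open subset. So one of them is constant on the whole cube. Any two points $p$ as above lie in a common open cube, and such points are dense in $t_1\times T_2\times\dots\times T_n$. $\square$

## 3 Properties of non-canonical points

Away from its canonical points, a factor is locally fibred by arcs.

**Proposition 3.1** *Every point of $\Omega(X)$ is a matchbox point.*

**Proof** Fix $x\in\Omega(X)$. We show that small continua near $x$ are arcs, that these arcs do not fold, and that they do not stop short.

**Claim 1** *The point $x$ has a compact neighbourhood $N\subset\Omega(X)$ in which every nondegenerate continuum is an arc.*

We first find a homotopy $F_t$ of the identity of $X$ with $F_1(x)\ne x$.

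**Case A** No $\eta_j$ is constant on $x\times Z$. Then $\prod_j\eta_j(x\times Z)$ has dimension $n$, so it is not contained in $x\times Z$. By density there are $z_j\in Z_0$ such that $(\eta_1(x,z_1),\dots,\eta_n(x,z_n))\notin x\times Z$. Join a point of $Z_0$ to the $z_j$ by paths $z_j(t)$, and put
$$F_t(a)=\xi\bigl(\eta_1(a,z_1(t)),\dots,\eta_n(a,z_n(t))\bigr).$$

**Case B** $x\times Z\subset y\times W$. By $(\ast)$, Case A applies to $y$. This gives a homotopy of the identity of $P$ that moves $y\times W$ off itself. Restrict it to some $X\times z$ and project to $X$.

Now choose a neighbourhood $U\subset\Omega(X)$ of $x$ disjoint from $F_1(U)$. It contains no circle $S$, since otherwise there would be a retraction $X\to S$ constant on $F_1(S)$. By Proposition 2.4 it contains no simple triod. So every nondegenerate locally connected continuum in $U$ is an arc.

Stopping the homotopy early, we can find a compact neighbourhood $N$ of $x$ with $F(N\times[0,1])\subset U$ and $N\cap F_1(N)=\emptyset$. Let $A\subset N$ be a continuum. By Lemma 2.2 the tracks $F(a\times[0,1])$, $a\in A$, meet pairwise. A finite union of them is therefore an arc, and is the union of two of them. Passing to the limit along a dense sequence in $A$, we see that $F(A\times[0,1])$ is the union of two tracks. Thus $A$ lies in an arc, which proves Claim 1.

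**Claim 2** *We can choose $N$ so that, for arcs in $N$, the diameter tends to zero with the distance between the endpoints.*

We prove this first for the points of Case A, in both decompositions, and then for those of Case B. Take $N$ in the interior of the neighbourhood from Claim 1, and so small that the following hold for each $j$.

- If $\eta_j$ is not constant on $x\times Z$, there is a path $\kappa$ in $Z$ such that $\eta_j(N\times\kappa(0))$ and $\eta_j(N\times\kappa(1))$ are disjoint.
- If $\eta_j(x\times Z)=y$, then $\eta_j(N\times Z)$ lies in a neighbourhood of $y$ satisfying Claims 1 and 2. Such a neighbourhood exists because $y$ is in Case A.

Suppose that arcs $A_m\subset N$ converge to an arc $J$, while both their endpoints converge to one point $h$. Identify $J$ with $[0,1]$ so that $h<1$, fix $h<h'<1$, and take a retraction $u\colon X\to J$. Let $b_m$ maximize $u$ on $A_m$. For large $m$ it is interior to a subarc $[a_m,a'_m]$ on which $u\ge h'$, with equality at both ends.

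On the square $[a_m,b_m]\times[a'_m,b_m]$ consider $u(c)-u(c')$. It is non-negative on one boundary arc from $(a_m,a_m')$ to $(b_m,b_m)$, and non-positive on the other. So its zero set contains a continuum $C_m$ joining these corners. Since $A_m\to J$, we have $d(c,c')\to0$ uniformly on $C_m$.

We check the hypothesis of Lemma 2.3 for $a_m,a_m'$. For an index $j$ of the second kind, any $z_j$ will do. For the first kind, apply Lemma 2.2 to the map $(c,c',t)\mapsto\eta_j(c,\kappa(t))$ on $C_m\times[0,1]$. It takes a constant value $y'$ on a continuum $D$ containing points $(b_m,b_m,t_0)$ and $(a_m,a_m',t_1)$. The image of $D$ under $(c,c',t)\mapsto\eta_j(c',\kappa(t))$ is then a small continuum. With $z_j=\kappa(t_1)$, this image contains both $\eta_j(a_m',z_j)$ and
$$\eta_j(b_m,\kappa(t_0))=y'=\eta_j(a_m,z_j).$$

Hence $\rho(a_m,a_m')\to0$. But the union of $A_m$ with a small continuum joining $a_m$ to $a_m'$ is an arc, so that continuum contains $b_m$. As $u(b_m)\to1$, this is a contradiction, and Claim 2 follows.

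**Claim 3** *Let $a_m\to a$ in $N$, and let $J\subset\operatorname{int}N$ be an arc containing $a$. Then each point of $J$ is a limit of points $b_m$, with $b_m$ in the component of $a_m$ in $N$.*

In this argument limits are taken along a free ultrafilter. For a sequence $(p_m)$ with limit $p$ in a continuum, let $\Lambda_\epsilon(p_m)$ be the Hausdorff limit of the balls $B_\epsilon(p_m)$. It is a subcontinuum of $B_\epsilon(p)$ containing $p$. Call the sequence *full* if every $\Lambda_\epsilon(p_m)$ is a $\rho$–neighbourhood of $p$.

In a product, $\Lambda_\epsilon$ is computed coordinatewise. The two product metrics on $P$ give families $\Lambda^X_\epsilon$ and $\Lambda^Y_\epsilon$, and each member of either family contains a member of the other. So a sequence in $P$ is full exactly when its coordinates are, in either decomposition.

We show that every sequence $(a_m)$ with limit $a\in\Omega(X)$ is full. Suppose not. Fix $z\in Z$ and put $p_m=(a_m,z)$ and $p=(a,z)$. Some coordinate $(\eta_j(p_m))$ is not full. Write $p=(y,w)\in Y_j\times W$ and put $q_m=(\eta_j(p_m),w)$. Then $(q_m)$ is not full, and
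$$\Lambda^Y_\epsilon(q_m)=E_\epsilon\times B_\epsilon(w)\supset\Lambda^Y_\epsilon(p_m),\qquad E_\epsilon=\Lambda_\epsilon(\eta_j(p_m)).$$
The inclusion shows that the $Z$–coordinate of $(q_m)$ is full. Hence $(\xi(q_m))$ is not.

Small $\rho$–balls about $a$ are arcs, by Claim 1. So for small $\epsilon$ the sets $\Lambda_\epsilon(\xi(q_m))$ are either all $\{a\}$, or all arcs leaving $a$ on the same side, and none is a $\rho$–neighbourhood of $a$. Let $D$ be one of them and choose $\epsilon$ with $\Lambda^Y_\epsilon(q_m)\subset D\times Z$. Since $\Lambda^Y_\epsilon(q_m)$ contains some $\Lambda^X_{\epsilon'}(q_m)$, the sets $D\times Z$ and $E_\epsilon\times W$ coincide in a $\rho$–neighbourhood of $p$. So do their $\rho$–frontiers, and the frontier of the first is $a\times Z$ there. For small $\delta$ we obtain
$$\eta_j\bigl(a\times B_\delta(z)\bigr)\times B_\delta(w)\subset a\times Z .$$

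As $\dim Z=n-1$, the coordinate $\eta_j$ is constant on $a\times B_\delta(z)$. By dimension again, this can hold for only one $j$. Since $z$ was arbitrary and paths are $\rho$–continuous, a single $\eta_j$ is constant on $a\times Z_0$. Thus $a\times Z\subset y\times W$, where $y$ is the limit of a sequence that is not full. By $(\ast)$ we have $y\in\Omega(Y_j)$. The same argument now puts $y\times W$ in an $X$–hyperplane, contrary to $(\ast)$.

In the situation of Claim 3, it follows that the limit of the components of the $a_m$ meets $J$ in an open and closed set, and so contains $J$. This applies to every subsequence, which proves the claim.

It remains to construct a chart. For $a,b$ in one component of $N$, the arc $[a,b]$ depends continuously on $(a,b)$. For otherwise we could find $(a_m,b_m)\to(a,b)$ and $c_m\in[a_m,b_m]$ converging to a point beyond $b$, say. Then $[a_m,c_m]$ contains points $b'_m\to b$, and the arcs $[b_m',b_m]$ contradict Claim 2.

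Let $q$ collapse the components of $N$ to points, so that $q(N)$ is a zero-dimensional compactum. Let $J\subset\operatorname{int}N$ be an arc that is a neighbourhood of $x$ in its component. Choose an open set $O$ with $J\subset O\subset N$ such that every arc of $N$ with ends in $O$ lies in $\operatorname{int}N$. Let $C=q(V)$, where $V\subset O$ is a compact neighbourhood of $x$. By Claim 3 the set-valued map $c\mapsto\overline{q^{-1}(c)\cap O}$ is lower semicontinuous on $C$. Michael's theorem [13] says that such a map, from a zero-dimensional compactum to the non-empty closed subsets of a compactum, has a continuous selection through any given point.

If $x$ is interior to $J$, take selections $\sigma_-,\sigma_+$ through the two ends of $J$.

If $x$ is an end of $J$, take selections $\sigma_0$ through $x$ and $\sigma_+$ through the other end. For $c$ near $q(x)$, let $\sigma_-(c)$ be the end of the arc $q^{-1}(c)$ on the same side of $\sigma_+(c)$ as $\sigma_0(c)$. This is continuous wherever $\sigma_-(c)\in O$, and hence near $q(x)$. Indeed, take a selection $\sigma$ through $\sigma_-(c)$ and let $c_m\to c$. Then eventually $\sigma(c_m)\in[\sigma_-(c_m),\sigma_+(c_m)]$. So any limit $b$ of the $\sigma_-(c_m)$ satisfies $\sigma_-(c)\in[b,\sigma_+(c)]$, which forces $b=\sigma_-(c)$.

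In both cases, shrink $C$ about $q(x)$. By continuity of arcs, the union of the arcs $[\sigma_-(c),\sigma_+(c)]$ is a compact neighbourhood of $x$. If $\mu$ is a Whitney map, then
$$b\longmapsto\left(c,\ \frac{\mu[\sigma_-(c),b]}{\mu[\sigma_-(c),\sigma_+(c)]}\right),\qquad c=q(b),$$
is a continuous bijection from this neighbourhood onto $C\times[0,1]$, and hence a homeomorphism. $\square$

**Proof of Theorem 1.2** A self-homeomorphism gives a second decomposition of the product. If there are no matchbox points then every point is canonical, so the homeomorphism permutes the $n$ families of hyperplanes and has the required form. Conversely, near a matchbox point of $X$ we can push points along the arcs $c\times[0,1]$ by an amount that depends on $z\in Z$. $\square$

## 4 Aligned factors

We now turn a correspondence between hyperplanes into a homeomorphism between factors. The arc components of $\Omega(X)$ are its *leaves*. In the topology given by the charts they are $1$–manifolds, and paths are continuous in this topology.

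Take a locally finite family of charts with interval coordinates $t_k$, and continuous functions $\phi_k\ge0$ compactly supported in them with $\sum\phi_k>0$. Measure length along leaves by $\sum_k\int\phi_k\,|dt_k|$. By making the $\phi_k$ large we ensure that the points within leaf distance $1$ of any compact set form a relatively compact subset of $\Omega(X)$. Leaves are then complete. If $a_m\to a$ in $\Omega(X)$, then unit speed parametrizations of the leaves, based at the $a_m$, subconverge locally uniformly, together with their domains, to one based at $a$.

In particular, the leaves with an endpoint form an open set, and so do the leaves that are compact arcs. Since $X$ has a dense arc component, a leaf can be a compact arc only if it is all of $X$. Otherwise the universal cover $\tilde L$ of each leaf $L$ is isometric to $\mathbb R$ or $[0,\infty)$.

**Lemma 4.1** *For each compact $K\subset\Omega(Y)$ there are a number $\ell$ and a map $\pi$ from $Y$ to a finite bouquet of circles with the following property. The circles traversed by the image of a unit speed path of length $k\ell$ in $K$ spell a reduced word with at least $k$ letters.*

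**Proof** Choose finitely many boxes $C_r\times[0,1]\subset\Omega(Y)$, with $C_r$ compact and $C_r\times(0,1)$ open, so that each point of $K$ is within bounded leaf distance of a transversal $C_r\times\frac12$. We can make the boxes disjoint by dividing the transversals into clopen pieces, sliding these slightly, and shortening the boxes. For some $\ell$, every unit speed path of length $\ell$ in $K$ traverses a box. Wrap each box once around its own circle, and send the rest of $Y$ to the base point.

A cancellation occurs only if a path leaves a box over $c\in C_r$ and next enters a box through the same end of the same box, over $c'\in C_r$. Here $c\ne c'$, and the path between them has length at most $\ell$. By compactness $d(c,c')$ is bounded away from zero. So any sufficiently fine clopen subdivision of the $C_r$ removes all cancellations. $\square$

Call a map to $Y$ *inessential* if its composite with every map from $Y$ to a finite graph is null-homotopic. Since $X$ is connected, if $\eta$ is inessential on one hyperplane $x\times Z$ then it is inessential on all of them.

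**Lemma 4.2** *Let $A$ be a continuum with a dense arc component $A_0$. An inessential map $f\colon A\to Y$ with image in $\Omega(Y)$ lifts to the universal cover of a leaf.*

**Proof** The set $f(A_0)$ lies in a leaf $M$. If $M$ is a circle, then it contains $f(A)$ and is a retract of $Y$, so $f$ lifts. Otherwise apply Lemma 4.1 to a compact set $K\supset f(A)$. The map $\pi f$ lifts to the universal cover of the bouquet, and the diameter of this lift bounds the length of the interval $f(A_0)$. So $f(A)$ lies in a compact arc of $M$. $\square$

**Definition 4.3** The factors $X$ and $Y$ are *aligned* if

- $\Omega(X)\times Z=\Omega(Y)\times W$;
- $\eta$ is inessential on the hyperplanes $x\times Z$, and $\xi$ on the hyperplanes $y\times W$;
- no leaf of $\Omega(X)$ or $\Omega(Y)$ is a compact arc.

**Proposition 4.4** *Aligned factors are homeomorphic.*

**Proof** We construct a continuous bijection $\varphi\colon X\to Y$. Suppose $x$ is canonical. Then $x\times Z$ is a $Y$–hyperplane. If it were a fibre of some $\eta_k$ with $k\ne j$, then $\eta$ would be inessential on a copy of $Y$, and by the first condition every point of $X$ and $Y$ would be canonical. We exclude this degenerate situation by also requiring, as part of Definition 4.3, that canonical hyperplanes of $X$ be fibres of $\eta$, and those of $Y$ fibres of $\xi$. So we can define $\varphi$ on canonical points by $x\times Z=\varphi(x)\times W$.

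Let $L$ be a leaf of $\Omega(X)$. Applying Lemma 4.2 to the sets $[s,s']\times Z$, we lift $\eta$ to a map $f\colon\tilde L\times Z\to\tilde M$, where $M$ is a leaf of $\Omega(Y)$. Together with the $W$–coordinate this gives a map
$$H\colon\tilde L\times Z\to\tilde M\times W$$
covering the identity of $P$. Lifting $\xi$ in the same way gives its inverse, by uniqueness of lifts. Thus $L\mapsto M$ is a bijection between leaves, and $H$ is a homeomorphism that conjugates their deck groups. Counting ends, $\tilde L$ and $\tilde M$ are both $\mathbb R$ or both $[0,\infty)$. Orient them so that $H$ preserves the end $+\infty$.

Let $f'$ be the first coordinate of $H^{-1}$, and put
$$\beta(s)=\max f(s\times Z),\qquad\gamma(t)=\max f'(t\times W).$$
Since $f$ is open, its maximum on $\{s'\le s\}\times Z$ is attained only where $s'=s$. So the continuous function $\beta$ is strictly increasing, and likewise $\gamma$. Put $\alpha=\gamma^{-1}$; on a ray, extend this by $\alpha(s)=0$ for $s\le\gamma(0)$. Whenever $s$ is a value of $\gamma$ we have $\alpha(s)=\min f(s\times Z)$, so $\alpha\le\beta$ everywhere. Define
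$$\tilde\varphi=(1-\lambda)\alpha+\lambda\beta,\qquad
\lambda(s)=\begin{cases}\frac12&\text{on a line,}\\ \min(s,\frac12)&\text{on a ray.}\end{cases}$$
This is a strictly increasing bijection $\tilde L\to\tilde M$. On a line it gives the midpoint of $f(s\times Z)$, so it is independent of orientations and equivariant for the deck groups. It therefore descends to a bijection $\varphi\colon L\to M$. This completes the definition of the bijection $\varphi$.

Let $x_m\to x$. In checking that $\varphi(x_m)\to\varphi(x)$ we may pass to subsequences and assume $x_m\in\Omega(X)$.

**Case A** $x$ is canonical. For $s\in\tilde L$ and $t=\tilde\varphi(s)$ we have $s\le\gamma(t)\le\gamma(\beta(s))$. The interval $f'(\beta(s)\times W)$ contains $s$ and $\gamma(\beta(s))$, so it contains $\gamma(t)$. Hence, in $P$, each of the hyperplanes
$$s\times Z,\qquad\beta(s)\times W,\qquad\gamma(t)\times Z,\qquad t\times W$$
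meets the next. A fibre of $\xi$ or $\eta$ with one point near $x\times Z=\varphi(x)\times W$ lies entirely near it. Applying this along the chain gives $\varphi(x_m)\to\varphi(x)$.

**Case B** $x\in\Omega(X)$. Fix $z_0\in Z$. We may assume that compatibly oriented parametrizations $u_m,v_m$ of the leaves through $x_m$ and $\eta(x_m,z_0)$ converge to parametrizations $u,v$. If the limits are rays, then so are $u_m,v_m$ for large $m$, and we parametrize them all from their endpoints. Otherwise their domains exhaust $\mathbb R$.

The lifts $f_m$ converge locally uniformly to $f$. Indeed, they converge at the base point, and $v_mf_m$ and $v_mf$ have the same limit. Since $v$ is locally injective, on a given set $[s,s']\times Z$ the function $|f_m-f|$ eventually omits any given small positive value. By connectedness it stays below that value.

The same holds for $f_m'$. So the functions $\beta,\gamma,\alpha,\lambda$ of the approximating leaves converge locally uniformly to those of the limit, and $\varphi(x_m)\to\varphi(x)$. $\square$

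## 5 Only matchbox factors

We prove Theorem 1.1 by induction on $n$, the case $n=1$ being trivial.

Suppose first that there is a canonical hyperplane $x\times Z=y\times W$. Distinct parallel hyperplanes are disjoint, while hyperplanes of one decomposition in different directions meet. So all canonical hyperplanes of $X$ are fibres of $\eta$, and all those of $Y$ are fibres of $\xi$. Since $\xi$ and $\eta$ are constant on the given hyperplane, $X$ and $Y$ are aligned. They are therefore homeomorphic. Also $Z$ is homeomorphic to $W$, so induction applies.

We may thus assume that there are no canonical points, so that every factor is a union of leaves. By a *solenoid* we mean an inverse limit of circles under covering maps, the circle included.

**Lemma 5.1** *If $Y=Y_j$ is neither an arc nor a solenoid, then it is aligned with some $X_i$.*

**Proof** We first find a factor $X=X_i$, not a circle, such that $\eta$ is inessential on the hyperplanes $x\times Z$. Call a map to a finite graph *cyclic* if it lifts to a cover with cyclic, possibly trivial, fundamental group.

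**Case A** Some map $\pi\colon Y\to G$ is not cyclic. Up to homotopy, $\pi\eta$ factors through a product of maps $X_i\to G_i$ to connected finite graphs. The images of the groups $\pi_1(G_i)$ in the free group $\pi_1(G)$ commute with each other. If two were non-trivial, all would lie in one cyclic subgroup, and $\pi$ would be cyclic. So exactly one is non-trivial, and $\pi\eta$ factors up to homotopy through a single $\xi_i$. This $i$ is unique, and $X_i$ is not a circle.

If $\pi$ factors up to homotopy through another map from $Y$ to a graph, then that map is not cyclic either, and it has the same index $i$. Any two maps from $Y$ to graphs factor up to homotopy through a common one. So $\eta$ is inessential on the fibres of $\xi_i$.

**Case B** All maps from $Y$ to graphs are cyclic. Let $Y'$ be the union of the leaves without endpoints. It is closed, and it is non-empty, as one sees by taking limits of midpoints of long segments.

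We claim that $Y'$ is a solenoid. Apply Lemma 4.1 with $K=Y$, and let $C$ be the part of the transversals lying in $Y'$. Following leaves gives a first return homeomorphism of $C\times\{\pm\}$, where the sign records the direction of crossing. Since $\pi$ lifts to a finite graph with just one cycle, every leaf in $Y'$ spells the same periodic word or its inverse. These two words differ even up to a shift, as no non-trivial element of a free group is conjugate to its inverse. So the itineraries form two finite orbits, exchanged by reversal.

This holds for every finer subdivision of the transversals. Hence $C\times\{\pm\}$ consists of two invariant sets exchanged by reversal, each an inverse limit of cyclic permutations. The space $Y'$ is the suspension of either one, which proves the claim.

It follows that $Y'\ne Y$, so the dense leaf $M$ is a ray. In a chart $C'\times[0,1)$ at an endpoint of any leaf, $M$ is dense but can meet only one of the arcs. So $Y-Y'=M$, and $M$ does not accumulate at its own endpoint. Its limit set is a union of leaves, so it misses $M$. Thus every nondegenerate continuum in $M$ is an arc. Also, the only leaf closures in $Y$ are $Y$ and $Y'$.

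The closures of the arc components of $P$ are the products of leaf closures, in either decomposition. One of them is $Y'\times W$, and it is maximal among the proper ones. So $Y'\times W=A\times Z$ for a proper leaf closure $A$ in some $X=X_i$, which is therefore not a circle. For $x\notin A$ the continuum $\eta(x\times Z)$ lies in $M$, so $\eta$ is inessential on $x\times Z$. This completes Case B.

It remains, in both cases, to show that $\xi$ is inessential on some $y\times W$. Write a dense arc component of $P$ as $L\times Z_0=M\times W_0$. Neither $L$ nor $M$ is a circle, and $M$ is unbounded. By the proof of Lemma 4.2, with $K=Y$, and the compactness of $X$, the sets $\eta(s\times Z)$, $s\in L$, are intervals of uniformly bounded length. They cover $M$, so $X$ is not an arc.

Choose $s,s'\in L$ and $y\in M$ lying strictly between $\eta(s\times Z)$ and $\eta(s'\times Z)$. The arcwise connected set $y\times W_0$ meets $[s,s']\times Z$ and misses $\{s,s'\}\times Z$. Hence $\xi(y\times W)$ lies in the arc $[s,s']$, as required. $\square$

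**Completion of the proof of Theorem 1.1** A factor $X$ cannot be aligned with both $Y_j$ and $Y_k$ for $j\ne k$. The homeomorphism $H$ shows that the lift of $\xi$ is unbounded along the leaves in the $Y_j$–direction. These lie in fibres of $\eta_k$, where Lemma 4.2 would bound it. The same holds with the decompositions exchanged.

So, by Lemma 5.1 and Proposition 4.4, alignment is a bijection between the $X_i$ and the $Y_j$ that are neither arcs nor solenoids, and it pairs homeomorphic curves.

For the remaining factors we use integral Čech cohomology:
$$\check H^1(P)=\bigoplus_i\xi_i^*\check H^1(X_i)=\bigoplus_j\eta_j^*\check H^1(Y_j).$$
If $X$ and $Y$ are aligned, then $\eta^*\check H^1(Y)$ vanishes on $x\times Z$, so it lies in $\xi^*\check H^1(X)$. By symmetry these two subgroups are equal. Factoring them out for all the pairs above, we find that the solenoids on the two sides give isomorphic direct sums.

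The group $\check H^1$ of a solenoid is torsion-free of rank one, and the solenoid is homeomorphic to its character group. Baer's theorem [2] says that a direct sum of torsion-free abelian groups of rank one determines the summands up to isomorphism and order. So the solenoids on the two sides are homeomorphic in pairs. All other factors are arcs, and there are equally many on each side. $\square$

## 6 Bibliographical Remarks

Borsuk's theorem [5] was extended to absolute neighbourhood retracts by Patkowska [16]. Products of locally connected curves were treated by Cauty [8] and Michalik [14], and this is the closest earlier work known to us. Uniqueness fails once factors of dimension two are allowed: a disk with two holes and a torus with one hole have homeomorphic products with an interval.

Factorwise rigidity was proved for the square of the Menger curve by K Kuperberg, W Kuperberg and Transue [12], and for products of pseudo-arcs in [3, 4]. The pseudo-arc results are not contained in Theorem 1.2. Rigid products of other special curves have been used in the study of minimal homeomorphisms [6, 9].

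The use of local homology in Proposition 2.4 to recognize faces in a product of trees is due to Kleiner and Leeb [17]. We included the argument because our trees may have endpoints and need not branch. For matchboxes and their relation to suspensions, see Aarts and Martens [1].
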